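\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbT}{\mathbf{T}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\vspace{7pt}\emph{Step #1.}\quad}

\begin{document}

\title[Non-convergent double ergodic averages]{Which transformations admit non-convergent double ergodic averages?}
\author{Claude}
\date{Autonomous unpublished manuscript}


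\maketitle

\begin{abstract}
Austin showed that every ergodic Gaussian transformation $S$ has a conjugate $T$ for which the averages
\[\frac{1}{n}\sum_{i=0}^{n-1} \int f(S^ix)f(T^ix)\ d\mu(x)\]
oscillate between $1$ and $-1$, and asked which other transformations admit non-convergence. We give a condition on $S$ that is necessary and sufficient for this oscillation when $f$ is a finite generator. For ergodic Gaussian, ergodic Poisson, K and generic transformations we obtain averages that accumulate at every self-joining.

We then determine exactly which two-step distal transformations admit non-convergence, and show that among weakly mixing transformations no Borel criterion exists.
\end{abstract}

Let $(X,\B,\mu)$ be an atomless standard probability space. A `transformation' is an element of the group $\Aut(\mu)$ of its invertible measure-preserving maps, which we give the weak topology. For transformations $S$, $T$ and bounded functions $f$, $g$, we study the averages
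\begin{equation}\label{eq:aves}
\frac{1}{n}\sum_{i=0}^{n-1} f(S^ix)g(T^ix) \qquad (n\ge 1).
\end{equation}
They converge in $L^2$ when $S$ and $T$ commute~\cite{ConLes}, or generate a nilpotent group~\cite{Wal}. Without such a relation even their integrals may diverge~\cite[p40]{Fur}, and Frantzikinakis and Host~\cite{FraHos} asked whether this can happen in entropy zero.

Austin~\cite{Aus} showed that it can. He takes any ergodic Gaussian system $S$, with a centred Gaussian generator $f$ of norm $1$, and finds a conjugate $T$ of $S$ such that
\begin{itemize}
\item[i.] the process $(f\circ T^n)_n$ generates $\B$ and has the same distribution as $(f\circ S^n)_n$;
\item[ii.] for $g=f$, the integrals of~\eqref{eq:aves} have limit supremum $1$ and limit infimum $-1$.
\end{itemize}
He then asks three questions. Can every weakly mixing transformation appear as $S$ in an example of non-convergence? Can the ranks of $S$ and $T$ control the averages? Which two-step distal transformations can appear?

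The other work closest to ours is of two kinds.
\begin{itemize}
\item Further examples of entropy zero have been built from skew products by Huang, Shao and Ye~\cite{HSY}, and from particular Poisson and Gaussian suspensions by Ryzhikov~\cite{Ryz1}. Non-linear times and recurrence are treated in~\cite{Ryz2,KosSan}.
\item Lesigne, Rittaud and de la Rue~\cite{LRR} call two systems `weakly disjoint' if the averages of $f(S^ix)g(T^iy)$ converge for all $(x,y)$ in a product of two conull sets. They show that Chacon's transformation is weakly disjoint from every ergodic system, so a negative answer to the literal form of Austin's first question is essentially already in their work. Examples of entropy zero in which weak disjointness fails, including rank-one systems and compact extensions of rotations, appear there and in~\cite{LQW}.
\end{itemize}

Our aim is to pass from examples to criteria. Call an ergodic transformation $S$ \emph{good} if~\eqref{eq:aves} converges almost everywhere for every $T$ and all bounded $f$, $g$. Call it \emph{bad} if the integrals of~\eqref{eq:aves} diverge for some conjugate $T$ of $S$ and some bounded $f$, $g$.

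A \emph{coupling} is a measure on $X\times X$ with both marginals $\mu$. The couplings form a compact metrizable space $\C$, on which $\lambda\mapsto\int f\otimes g\,d\lambda$ is continuous for all $f,g\in L^2(\mu)$. Write $\lambda_W$ for the coupling on the graph of a transformation $W$, and $\Delta$ for the diagonal coupling. A coupling is \emph{over} a sigma-algebra $\F\subset\B$ if $1_A(x)=1_A(y)$ almost surely for each $A\in\F$. Put
\[\lambda^{(n)}:=\frac1n\sum_{i=0}^{n-1}(S\times S)^i_*\lambda,\]
and let $\Lambda(\lambda)$ be the set of limit points of this sequence. These are self-joinings of $S$. If $T=W^{-1}SW$, then
\begin{equation}\label{eq:dict}
\frac1n\sum_{i=0}^{n-1}\int f(S^ix)\,(g\circ W)(T^ix)\ d\mu(x)=\int f\otimes g\ d\lambda_W^{(n)}.
\end{equation}

Fix a compact metric $d\le1$ on $X$ that generates $\B$, and let $d_n(x,y):=\frac1n\sum_{i<n}d(S^ix,S^iy)$. Let $\Z$ be a factor, meaning an invariant sigma-algebra, and let $\A\supset\Z$. We say that $S$ \emph{forgets $\A$ over $\Z$} if for every $\eps>0$ there are arbitrarily large $n$ with the following property. Some coupling $\theta$ over $\Z$ satisfies $\int d_n\,d\theta<\eps$, and makes $y$ conditionally independent, given $\Z$, of the $\A$-measurable events concerning $x$. We call $S$ \emph{forgetful over $\Z$} if it forgets $\Z\vee\mathcal P$ for every finite partition $\mathcal P$, and simply \emph{forgetful} if this holds with $\Z$ trivial. The definition resembles Ornstein's very weak Bernoulli condition, with one finite partition in place of the whole past.

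\begin{thm}\label{thm:A}
Let $S$ be ergodic, and let $f$ be a real function with finitely many values.
\begin{itemize}
\item[a.] If $S$ is forgetful over $\Z$, then there is a transformation $W$ such that $f\circ W=f$ and $\Lambda(\lambda_W)$ is the set of all self-joinings over $\Z$.
\item[b.] Conversely, if $\Delta\in\Lambda(\lambda)$, then $\lambda$ lies over some factor over which $S$ is forgetful. Hence $S$ is forgetful if and only if some $\Lambda(\lambda_W)$ contains every self-joining.
\item[c.] Suppose that $f$ generates $\B$ and $\|f\|_2=1$. Then some $T$ satisfies \textup{(i)} and \textup{(ii)} if and only if there is a transformation $J$, commuting with $S$, such that $f\circ J=-f$ and $S$ is forgetful over a factor whose sets are all fixed by $J$.
\item[d.] Every ergodic transformation is forgetful over its Pinsker factor. Ergodic Gaussian systems, ergodic Poisson suspensions and generic transformations are forgetful. In the Gaussian case, \textup{(a)} also holds for the Gaussian generator $f$ and trivial $\Z$.
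\end{itemize}
\end{thm}

The last assertion contains Austin's theorem, by~\eqref{eq:dict} applied to the self-joinings $y=x$ and $y=-x$. A generic transformation is weakly mixing, rigid and of rank one (see~\cite{Ryz3}). So rank gives no control: $S$ and $T$ can both have rank one while the averages accumulate at every self-joining.

Next let $S$ be ergodic and two-step distal, that is, an isometric extension of a rotation. By the Mackey--Zimmer theory (see~\cite{Gla}) we may write
\[X=Z\times K/L,\qquad S(z,kL)=(z+\alpha,\phi(z)kL),\]
where $Z$ and $K$ are compact metrizable groups, $Z$ is abelian, and the group extension $\tilde S(z,k)=(z+\alpha,\phi(z)k)$ is ergodic. Let $\rho:K\to U(q)$ be an irreducible representation with a non-zero $L$-fixed vector, and put $\s:=\rho\circ\phi$. Let $G_\rho$ be the set of pairs $(t,u)$, with $t\in Z$ and $u:Z\to U(q)$ measurable, that satisfy the Conze--Lesigne type equation
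\begin{equation}\label{eq:CL}
\s(z+t)u(z)=u(z+\alpha)\s(z)\quad\hbox{for a.e. }z.
\end{equation}
It is a Polish group for the product $(t,u)(t',u')=(t+t',u(\cdot+t')u')$ and the topology of $Z\times L^2$. The next theorem answers Austin's third question.

\begin{thm}\label{thm:B}
If all the groups $G_\rho$ are locally compact, then $S$ is good. Otherwise $S$ is bad.
\end{thm}

\begin{cor}
An ergodic, rigid, two-step distal transformation is bad unless it has discrete spectrum, in which case it is good.

An ergodic skew product $(z,w)\mapsto(z+\alpha,w+\phi(z))$ on $\bbT^2$ is bad if, for some integer $j$, the group
\[H_j:=\{t\in\bbT:\ j\phi(\cdot+t)-j\phi\ \hbox{is a coboundary}\}\]
is uncountable and different from $\bbT$. Otherwise it is good.
\end{cor}

One would like a similar test for weakly mixing transformations. Our last theorem rules out any Borel one.

\begin{thm}\label{thm:C}
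There is a continuous map $\tau\mapsto S_\tau$ from trees on $\mathbf N$ to weakly mixing transformations such that $S_\tau$ is bad if $\tau$ has an infinite branch, and good otherwise. Consequently the bad weakly mixing transformations form a complete analytic set, and no Borel set separates them from the good weakly mixing transformations.
\end{thm}

\begin{rmk}
All our examples of divergence follow the pattern of~\cite{Aus}, altering a conjugating map at a sparse sequence of time scales. The generic case of Theorem~\ref{thm:A}, and the bad case of Theorem~\ref{thm:B}, draw on the `whirly' actions of Glasner, Tsirelson and Weiss~\cite{GTW,GW}. Coding trees into skew products follows Beleznay and Foreman~\cite{BelFor}.
\end{rmk}

We begin with three propositions about couplings, from which Theorem~\ref{thm:A} follows. The first replaces Austin's construction with orthogonal operators.

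\begin{prop}\label{prop:baire}
Let $\Z\subset\F\subset\A_1\subset\A_2\subset\cdots$ be sigma-algebras that together generate $\B$. Suppose that $\Z$ is a factor, that the conditional measures of $\mu$ over $\F$ are atomless, and that $S$ forgets each $\A_k$ over $\Z$. Then, for a generic $W$ among the transformations fixing every set of $\F$, the set $\Lambda(\lambda_W)$ consists of all the self-joinings over $\Z$.
\end{prop}

\begin{proof}\emph{Step 1.}\quad Let $\C_\F$ be the compact set of couplings over $\F$. If $\lambda\in\C_\F$, then all members of $\Lambda(\lambda)$ lie over $\Z$.

The graphs $\lambda_W$ in $\C_\F$ form a dense $G_\delta$. They form a $G_\delta$ because the induced topology on them is the Polish weak topology. For density, write $X=\Omega\times[0,1]$ with $\F$ the sigma-algebra of $\Omega$. A member of $\C_\F$ is then a measurable family of couplings of Lebesgue measure, and we approximate each of these from a fixed countable dense set of graphs.

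By Baire's theorem it now suffices to prove the following. If $O\subset\C$ is open and contains a self-joining $\eta$ over $\Z$, and $N\ge1$, then the open set
\[\{\lambda\in\C_\F:\ \lambda^{(n)}\in O\ \hbox{for some}\ n\ge N\}\]
is dense in $\C_\F$.

\step{2} Fix $\lambda_0\in\C_\F$, $k$ and $\eps$. Take $n\ge N$ and $\theta$ witnessing that $\A_k$ is forgotten. Let $\pi$ be a map into a standard Borel space that generates $\A_k$.

Sample a point $z$ of the factor $\Z$. Given $z$, sample two pairs independently: $(\omega,\omega')$ from the conditional law of $(\pi x,\pi x')$ under $\lambda_0$, and $(y,y')$ from the conditional law of $\eta$. By the conditional independence required of $\theta$, both $(\omega,y)$ and $(\omega',y')$ have the law of $(\pi x,y)$ under $\theta$. We may therefore sample $x$ and $x'$ so that $\pi x=\omega$, $\pi x'=\omega'$, and both $(x,y)$ and $(x',y')$ have law $\theta$.

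Let $\lambda$ be the law of $(x,x')$. It agrees with $\lambda_0$ on $\A_k\otimes\A_k$, so it lies in $\C_\F$ and is close to $\lambda_0$ if $k$ is large. Since $\eta$ is invariant, every $F$ that is $1$-Lipschitz in each variable satisfies
\[\Big|\int F\,d\lambda^{(n)}-\int F\,d\eta\Big|\le2\int d_n\,d\theta<2\eps.\]
So $\lambda^{(n)}\in O$ if $\eps$ is small.
\end{proof}

Write $P_\theta h(y):=\mathbf E_\theta[h(x)\,|\,y]$ for the Markov operator of a coupling $\theta$. Observe that $\int d_n\,d\theta=\int d\ d\theta^{(n)}$, so this tends to $0$ along a subsequence exactly when $\theta^{(n)}\to\Delta$ along it.

\begin{prop}\label{prop:crit}
Suppose that $\theta_1,\theta_2,\dots$ are couplings over a factor $\Z$, that $\Delta\in\Lambda(\theta_m)$ for each $m$, and that $P_{\theta_m}\to\mathbf E[\,\cdot\,|\,\Z]$ strongly. Then $S$ is forgetful over $\Z$.
\end{prop}

\begin{proof}
Fix $\mathcal P$ and $\eps$. For $A\in\mathcal P$ put $p_A:=\mathbf E[1_A\,|\,\Z]$ and $q_A:=P_{\theta_m}1_A$, with $m$ so large that $\sum_A\|p_A-q_A\|_1<\eps$.

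Restrict $\theta_m$ to $A\times X$ and multiply it by $\min(1,p_A(y)/q_A(y))$. The resulting measure has marginals at most $1_A\mu$ and $p_A\mu$. The two deficits agree on $\Z$, so we can couple them over $\Z$ and add that coupling. Summing over $A$ gives a coupling $\theta$ over $\Z$ with $P_\theta1_A=p_A$ for all $A\in\mathcal P$, which is the required conditional independence. The added mass is less than $\eps$, so $\liminf_n\int d_n\,d\theta<\eps$.
\end{proof}

\begin{prop}\label{prop:conv}
If $\Delta\in\Lambda(\lambda)$, then $S$ is forgetful over the largest factor $\Z$ over which $\lambda$ lies.
\end{prop}

\begin{proof}
Suppose that $\lambda^{(n_k)}\to\Delta$. Let $\mathcal M$ be the set of operators $P_\theta$ for which $\int d_{n_k}\,d\theta\to0$. It contains $I$ and $P:=P_\lambda$, and is closed under adjoints and countable convex combinations. It is closed under products, by the triangle inequality for $d_n$. It is closed under conjugation by the Koopman operator $U$ of $S$, because $|d_n(Sx,Sy)-d_n(x,y)|\le1/n$.

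Choose weights $c_j>0$, $j\in\bbZ$, with sum $1$. Then $\mathcal M$ contains all powers of
\[Q:=\sum_{j\in\bbZ}c_j\,U^{-j}\,\frac{2I+P+P^*}{4}\,U^j.\]
Since $0\le Q\le I$, these powers converge strongly to the projection onto the fixed space of $Q$. A real function $h$ is fixed if and only if $\langle PU^jh,U^jh\rangle=\|h\|_2^2$ for all $j$. This says that $h(S^jx)=h(S^jy)$ $\lambda$-almost surely for all $j$. So the fixed space is $L^2(\Z)$, and Proposition~\ref{prop:crit} applies to the couplings of the operators $Q^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]\emph{Step 1.}\quad Part (a) is trivial if $\Z=\B$. Otherwise the conditional measures over $\Z$ are atomless. For if not, Rokhlin's skew product theorem gives $\B=\Z\vee\mathcal P$ with $\mathcal P$ finite. The only admissible $\theta$ is then the relative product over $\Z$, for which $\int d_n\,d\theta$ is a positive constant. Now apply Proposition~\ref{prop:baire}, with $\F$ generated by $\Z$ and $f$, and with each $\A_k$ generated by $\F$ and a finite partition.

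Part (b) follows from Proposition~\ref{prop:conv} and (a), because $\mu\otimes\mu$ lies only over the trivial factor.

\step{2} For the `if' in (c), take $W$ from (a) and let $T:=W^{-1}SW$. Then $f\circ T^n=f\circ S^n\circ W$, which gives (i). Both $\Delta$ and $\lambda_J$ belong to $\Lambda(\lambda_W)$, which gives (ii) by~\eqref{eq:dict}.

Conversely, (i) provides a transformation $W$ with $f\circ T^n=f\circ S^n\circ W$ for all $n$. By (ii), $\Lambda(\lambda_W)$ contains self-joinings under which $f(y)=f(x)$ and $f(y)=-f(x)$ respectively. Since $f$ generates, the first is $\Delta$ and the second is the graph of a transformation $J$ that commutes with $S$ and reverses $f$. The factor provided by (b) lies under all of $\Lambda(\lambda_W)$, so $J$ fixes its sets.

\step{3} We turn to (d). By the Rokhlin--Sinai theorem (see~\cite{Gla}) there is a sigma-algebra $\mathcal G$ such that $S^j\mathcal G$ increases to $\B$ as $j\to\infty$ and decreases to the Pinsker factor as $j\to-\infty$. Let $\theta_m$ be the relative product over $S^{-m}\mathcal G$. Martingale convergence shows that $(S\times S)^i_*\theta_m\to\Delta$ as $i\to\infty$, and also gives the limit of $P_{\theta_m}$ required by Proposition~\ref{prop:crit}.

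\step{4} In the Gaussian case, let $\A_k$ be generated by the span of $\{f\circ S^j:|j|\le k\}$, and let $\Pi_k$ be the projection onto that span. Let $\theta_k$ resample the Gaussian coordinates in this span and keep those orthogonal to it. Then $y$ is independent of the $\A_k$-events concerning $x$, and
\[\int|f(S^ix)-f(S^iy)|^2\,d\theta_k=2\|\Pi_k(f\circ S^i)\|_2^2.\]
As in~\cite{Aus}, weak mixing makes this tend to $0$ in Ces\`aro mean. Since $f$ generates, $\theta_k^{(n)}\to\Delta$. So Proposition~\ref{prop:crit} applies, and so does Proposition~\ref{prop:baire} with $\F$ generated by $f$.

Now let $S$ be the ergodic Poisson suspension of $(Y,\nu,R)$, so that $R$ has no invariant set of finite positive measure. Let $\theta_k$ resample the points in $E_k$, where the sets $E_k$ have finite measure and increase to $Y$. If $\nu(B)<\infty$, then $S^ix$ and $S^iy$ differ inside $B$ with probability at most $2\nu(R^{-i}B\cap E_k)$. This tends to $0$ in Ces\`aro mean, by the mean ergodic theorem. Again Proposition~\ref{prop:crit} applies.

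\step{5} Glasner and Weiss~\cite{GW} show that a generic $S$ is whirly. This means that, for every $\eps>0$ and all non-null sets $A$ and $B$, we have $\mu(A\cap S^{-j}B)>0$ for some $j$ in
\[\mathcal N:=\Big\{j\in\bbZ:\ \int d(x,S^jx)\,d\mu<\eps\Big\}.\]
Enumerate $\mathcal N$ as $j_1,j_2,\dots$. For $A\in\mathcal P$, start from $a_0:=1_A$ and the constant $b_0:=\mu(A)$, and put
\[h_r:=\min(a_{r-1},b_{r-1}\circ S^{j_r}),\qquad a_r:=a_{r-1}-h_r,\qquad b_r:=b_{r-1}-h_r\circ S^{-j_r}.\]
The limits $a$ and $b$ have equal integrals, and $\min(a,b\circ S^j)=0$ for all $j\in\mathcal N$. So both vanish, and $\sum_r(\mathrm{id},S^{j_r})_*(h_r\mu)$ has marginals $1_A\mu$ and $\mu(A)\mu$. Summing over $A$ gives a coupling $\theta$ under which $y$ is independent of the cell of $x$. By the ergodic theorem, $\lim_n\int d_n\,d\theta<\eps$.
\end{proof}

To prove that a transformation is good, it is enough to compare it with itself. This sharpens a result of~\cite{LRR}, which assumes convergence in all Cartesian powers and treats ergodic $T$.

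\begin{prop}\label{prop:good}
Let $S$ be ergodic. Suppose that $L^2(\mu)$ is the closed span of bounded functions $f$ with the following property: there is a conull set $X_0$ such that $\frac1n\sum_{i<n}f(S^ix)\ol{f(S^ix')}$ converges for all $x,x'\in X_0$. Then $S$ is good.
\end{prop}

\begin{proof}
By linearity, the Cauchy--Schwarz inequality and Birkhoff's theorem, it suffices to treat~\eqref{eq:aves} for one such $f$, with $|f|,|g|\le1$. We may assume that $X_0$ is Borel and that, for $x\in X_0$, the sequence $(f(S^ix))_i$ is generic for the law of this process.

Let $\nu$ be an ergodic measure for the shift $T_0$ on the space of two-sided sequences in the closed unit disc. Let $E$ be the set of $h\in L^2(\nu)$ such that, for $\nu$-a.e.\ $y$, the averages $\frac1n\sum_{i<n}f(S^ix)\ol{h(T_0^iy)}$ converge for all $x\in X_0$. This is a closed subspace, by the same two tools.

Let $\eta=\int\eta_y\otimes\delta_y\,d\nu(y)$ be a joining of $S$ and $T_0$, and put $h_\eta(y):=\int f\,d\eta_y$. For a.e.\ $y$ we have $\eta_y(X_0)=1$ and $h_\eta(T_0^iy)=\int f(S^ix')\,d\eta_y(x')$. So $h_\eta\in E$ by dominated convergence.

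Next suppose that $h$ is orthogonal to every $h_\eta$, and choose a continuous $h'$ with $\|h-h'\|_2<\eps$. If $x\in X_0$ and $y$ is generic, then each limit point of the averages for $h'$ is an integral against a joining of $\nu$ with the process $(f\circ S^i)_i$. That joining lifts to a joining $\eta$ with $S$, so the limit point equals $\langle h_\eta,h'\rangle$ and has modulus less than $\eps$. Hence, for a.e.\ $y$, the averages for $h$ tend to $0$ for all $x\in X_0$. Thus $E=L^2(\nu)$.

Consider the set of $y$ such that $\frac1n\sum_{i<n}f(S^ix)y_i$ diverges for some $x\in X_0$. It is analytic, and we have shown that it is null for every ergodic measure. So it is null for every invariant measure, including the law of $(g\circ T^i)_i$.
\end{proof}

We now return to the setting of Theorem~\ref{thm:B}. Let $m$ be Haar measure on $Z$, and let $|t|$ be the distance from $t$ to $0$ in an invariant metric. Normalize the trace so that $\tr I=1$, and put $|a|^2:=\tr a^*a$ for a matrix $a$. Let $\s_i(z):=\s(z+(i-1)\alpha)\cdots\s(z)$.

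\begin{proof}[Proof of Theorem~\ref{thm:B}]\emph{Step 1.}\quad Let $M$ be a bounded matrix-valued function on $Z$. Apply the ergodic theorem for $\tilde S$ to $\rho(k)^*M(z)\rho(k)$, and use Schur's lemma. This gives
\begin{equation}\label{eq:schur}
\frac1n\sum_{i<n}\s_i(z)^*M(z+i\alpha)\s_i(z)\to\Big(\int\tr M\,dm\Big)I\quad\hbox{a.e.}
\end{equation}
In particular, if $M(\cdot+\alpha)=\s M\s^*$, then $M$ is a constant scalar. It follows, by taking $M=u^*u$, that any bounded matrix-valued solution $u$ of~\eqref{eq:CL} is a constant multiple of a unitary one. Also, the elements of $G_\rho$ with $t=0$ are constant scalars.

\step{2} Suppose that every $G_\rho$ is locally compact. The functions $f(z,kL)=b(z)\rho(k)v$, where $b$ is a continuous row vector and $v$ is $L$-fixed, span a dense subspace of $L^2(\mu)$. Fix one, and put $s_b(z)_i:=b(z+i\alpha)\s_i(z)$. Call $(z,z')$ \emph{convergent} if the matrices $\frac1n\sum_{i<n}s_b(z')_i^*s_b(z)_i$ converge. By Proposition~\ref{prop:good}, it suffices to find a conull set of points all of whose pairs are convergent. Let $H$ be the image of $G:=G_\rho$ in $Z$, and write $t:=z'-z$.

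First let $t\notin H$. Choose continuous functions $\s^{(l)}\to\s$ in $L^1$, and require $z$ and $z'$ to satisfy the ergodic theorem for each $|\s-\s^{(l)}|$. For a matrix $B$, put $B_i:=\s_i(z')B\s_i(z)^*$. Any weak$^*$ limit point of the measures $\frac1n\sum_{i<n}B_i\,\delta_{z+i\alpha}$ has the form $u\,dm$ with $u$ bounded. We have $B_{i+1}=\s(z'+i\alpha)B_i\,\s(z+i\alpha)^*$. Replacing $\s$ by $\s^{(l)}$ here, and letting $n$ and then $l$ tend to infinity, shows that $u$ solves~\eqref{eq:CL}. So $u=0$ by Step 1. Since $B$ is arbitrary and $b$ is continuous, $(z,z')$ is convergent with limit $0$.

\step{3} Now let $t\in H$. Write elements of $G$ as $\gamma=(t_\gamma,u_\gamma)$, with $u_\gamma(z)$ jointly measurable, and let $d\gamma$ be a left Haar measure. For an approximate identity $(\psi_j)$ on $G$, put
\[b_j(z):=\int\psi_j(\gamma)\,b(z+t_\gamma)u_\gamma(z)\,d\gamma.\]
Then $b_j\to b$ in $L^2$. Almost every $z$ has these three properties:
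\begin{itemize}
\item $s_{b_j}(z)_i=\int\psi_j(\gamma)\,s_b(z+t_\gamma)_i\,u_\gamma(z)\,d\gamma$ for all $i$ and $j$, by~\eqref{eq:CL} and Fubini's theorem;
\item $\frac1n\sum_{i<n}|s_b(z)_i-s_{b_j}(z)_i|^2\to\|b-b_j\|_2^2$ for all $j$, by Birkhoff's theorem;
\item $(z+t_\gamma,z+t_{\gamma'})$ is convergent for a.e.\ $(\gamma,\gamma')$.
\end{itemize}
For the last, fix $(\gamma,\gamma')$, apply Birkhoff's theorem to the skew product on $Z\times U(q)^2$ with cocycle $(\s(\cdot+t_\gamma),\s(\cdot+t_{\gamma'}))$, and then use Fubini's theorem.

Suppose that $z$ and $z'=z+t$ both have these properties. By the invariance of Haar measure, $(z+t_\gamma,z'+t_{\gamma'})$ is convergent for a.e.\ $(\gamma,\gamma')$. Dominated convergence shows that $\frac1n\sum_{i<n}s_{b_j}(z')_i^*s_{b_j}(z)_i$ converges for each $j$. Letting $j\to\infty$ shows that $(z,z')$ is convergent. So $S$ is good.

\step{4} From now on, suppose that $G=G_\rho$ is not locally compact. For $\gamma=(t,u)$ put
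\[c(\gamma):=\int\tr u\,dm,\qquad\|\gamma\|:=\|u-I\|_2=\sqrt{2-2\operatorname{Re}c(\gamma)}.\]
The function $\|\cdot\|$ is symmetric and subadditive, and $c(\gamma'\gamma^{-1})=\langle u',u\rangle$.

For small $\delta$, the neighbourhood $\{\|\gamma\|\le\delta\}$ contains a sequence $\gamma_j=(t_j,u_j)$ with no convergent subsequence. We may assume that $t_j$ converges and that $u_j\to u$ weakly. Then $1-\delta^2/2\le\|u\|_2<1$, and $\lim_i\lim_jc(\gamma_j\gamma_i^{-1})=\|u\|_2^2$. So there are real numbers $c<1$, arbitrarily close to $1$, for which some sequence in $G$ has $t_j\to0$ and $c(\gamma_j)\to c$.

Pass to a subsequence of such a sequence along which the law of $(z,u_j(z))$ converges, say to $\int\delta_z\otimes\nu_z\,dm(z)$. Since the first marginal is fixed, this convergence also holds for bounded test functions that are only measurable in $z$. As $t_j\to0$, equation~\eqref{eq:CL} gives $\nu_{z+\alpha}=\s(z)\nu_z\s(z)^*$. So $\rho(k)^*\nu_z\rho(k)$ is $\tilde S$-invariant. Hence $\nu_z$ is a constant measure $\nu$, invariant under conjugation by $\rho(K)$, and its barycentre is $cI$.

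Say that the sequence \emph{realizes} $\nu$. If $(\gamma_j)$ and $(\gamma'_j)$ realize $\nu$ and $\nu'$, then $(\gamma'_{l(j)}\gamma_j)$ realizes $\nu'*\nu$ when $l(j)$ grows fast enough. So every power $\nu^{*r}$ is realized too.

Some $a$ in the support of $\nu$ has $\operatorname{Re}\tr a\le c$. It has an eigenvalue $e^{i\vartheta}$ with $2(1-c)\le\vartheta^2\le\pi^2$. Let $r:=\lfloor\pi/|\vartheta|\rfloor$. Then $a^r$ lies in the support of $\nu^{*r}$ and has an eigenvalue with real part at most $0$. Meanwhile the barycentre of $\nu^{*r}$ is $c^rI$, and
\[c^r\ge1-r(1-c)\ge1-\pi\sqrt{(1-c)/2}.\]
Let $c\to1$, and let $\kappa\ne I$ be a limit point of the matrices $a^r$. We conclude that for every $\eps>0$ there is a sequence in $G$ with $t_j\to0$, $\|\gamma_j\|<\eps$, and
\begin{equation}\label{eq:kappa}
\liminf_j\,m\big(A\cap\{|u_j-\kappa|<\eps\}\big)>0\quad\hbox{whenever}\ m(A)>0.
\end{equation}
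If $\eps<|\kappa-I|/2$, then $t_j\ne0$ for large $j$, by Step 1.

\step{5} We claim that for every $\delta>0$ there are $V\in\Aut(m)$ and a countable partition of $Z$ with this property: on each cell, $Vz=z+t$ and $|u(z)-\kappa|<\delta$, for some $\gamma=(t,u)\in G$ with $|t|,\|\gamma\|<\delta$. By exhaustion, it suffices to construct such a $V$ on a non-null subset of any given non-null set $A$, mapping that subset onto itself.

Choose $r\ge2$ with $|\kappa^r-I|<\delta/2$, and take the sequence in~\eqref{eq:kappa} for a small $\eps<\delta/2r$. Using~\eqref{eq:kappa} and the continuity of translation, choose terms of it one after another, and relabel them $\gamma_1,\dots,\gamma_{r-1}$, so that $|t_l|<\eps$ and the following holds. For a non-null set $B$ of points $z$, the points $z_l:=z+t_1+\dots+t_l$, $0\le l<r$, are distinct and lie in $A$, and $|u_l(z_{l-1})-\kappa|<\eps$ for $1\le l<r$.

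Shrink $B$ so that these $r$ translates of it are disjoint. Let $V$ permute them cyclically, using $\gamma_1,\dots,\gamma_{r-1}$ and finally $(\gamma_{r-1}\cdots\gamma_1)^{-1}$. The value of this last element at $z_{r-1}$ is within $r\eps$ of $\kappa^{1-r}$, hence within $\delta$ of $\kappa$. This proves the claim.

\step{6} Put $F_n(z,z'):=\frac1n\sum_{i<n}\s_i(z')^*\s_i(z)$. For $\gamma=(t,u)\in G$, equations~\eqref{eq:CL} and~\eqref{eq:schur} give
\[F_n(z,z+t)\to\ol{c(\gamma)}\,u(z)\quad\hbox{a.e.}\]
Fix $\delta<|\kappa-I|/8$. Choose $V_1,V_2,\dots$ from Step 5 with parameters $\delta_l$ whose sum is less than $\delta$, and let $W_l:=V_l\cdots V_1$. On each cell of a countable partition, $W_l$ is given by an element $\gamma=(t,u)$ with $\|\gamma\|<\delta$ and $|u(z)-\kappa^l|<\delta$ there. So we can pick $n_l>l$ such that
\[\Big|\int F_{n_l}(z,W_lz)\,dm-\kappa^l\Big|<3\delta.\]
The left side is continuous in $W_l$, and $V_{l+1}$ tends to the identity as $\delta_{l+1}\to0$. We may therefore choose the later parameters so small that $W_l$ converges to some $W_\infty\in\Aut(m)$, and the matrices $M_n:=\int F_n(z,W_\infty z)\,dm$ satisfy $|M_{n_l}-\kappa^l|<4\delta$ for all $l$. Since $|\kappa^{l+1}-\kappa^l|>8\delta$, they diverge.

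As $\rho(K)$ spans all $q\times q$ matrices, $\tr(\rho(w)^*M_n)$ diverges for some $w\in K$. Let $W(z,kL):=(W_\infty z,wkL)$ and $\Phi(z,kL):=\rho(k)v$, where $v$ is an $L$-fixed unit vector. Integrating first over $k$ gives
\[\frac1n\sum_{i<n}\int\Phi(S^iWx)^*\Phi(S^ix)\,d\mu(x)=\tr(\rho(w)^*M_n).\]
By~\eqref{eq:dict}, one of the coordinates of $\Phi$ shows that $S$ is bad.
\end{proof}

\begin{proof}[Proof of the corollary]
If $S^{n_j}\to\mathrm{id}$ with $n_j\to\infty$, then the powers $(n_j\alpha,\s_{n_j})$ of $(\alpha,\s)\in G_\rho$ tend to the identity. If $G_\rho$ is locally compact, Weil's lemma on monothetic groups shows that $(\alpha,\s)$ generates a precompact subgroup. The functions $b(z)\rho(k)v$ then have precompact orbits. So either $S$ is bad or it has discrete spectrum. In the latter case Proposition~\ref{prop:good} applies to its eigenfunctions.

For the skew product, $H_j$ is the quotient of the corresponding $G_\rho$ by the circle of constants. So it is a Polish group that injects continuously into $\bbT$. If it is countable then it is discrete, and if it equals $\bbT$ then it is compact by the open mapping theorem. Conversely, if it is locally compact then it is a Lie group, since it has no small subgroups. It is then either countable or all of $\bbT$.
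\end{proof}

It remains to prove Theorem~\ref{thm:C}. We use skew products over Chacon's transformation $(Y,\nu,R)$, about which we need two facts. First, the bases of its towers are nested, and the return time to the base of a tower of height $h$ is $h$ or $h+1$. Secondly, del Junco and Keane~\cite{dJK} show that, after removal of a null set, any two points on different orbits form a generic pair for $\nu\otimes\nu$. After removal of a further null set, such pairs visit each of countably many given measurable rectangles with the expected frequency. This follows by approximating their sides with clopen sets.

\begin{proof}[Proof of Theorem~\ref{thm:C}]\emph{Step 1.}\quad List the finite words over $\mathbf N$ as $s_0=\emptyset,s_1,\dots$, so that each comes after its prefixes. Write $s\prec s'$ if $s$ is a proper prefix of $s'$. Define vector spaces over $\mathbf F_2$ by
\[U_0:=\mathbf F_2,\qquad V_n:=U_0\oplus\dots\oplus U_{n-1},\qquad\dim U_n:=(n+1)\dim V_n+n.\]
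Let $V:=\prod_nU_n$, with Haar measure, and write $v_n$ for the coordinates of $v\in V$.

For $n\ge1$ we choose in turn a tower base $E_n$, of height $h_n$, a label
\[(L_n,c_n):Y\to\operatorname{Hom}(U_n,V_n)\times V_n,\]
and an integer $M_n\ge h_n$. An \emph{$n$-block} is an orbit segment running from one visit to $E_n$ until just before the next. Let $\Q_n$ be the partition generated by the first $n$ labels and the first $n$ members of a fixed generating sequence of sets. We require the following.
\begin{itemize}
\item[1.] The $n$th label is constant on $n$-blocks, uniformly distributed, and independent of $\Q_{n-1}$.
\item[2.] Let $L^{(0)},\dots,L^{(n)}$ be the values of $L_n$ on the $n$-block of $y$ and the next $n$ blocks. Then $(L^{(0)},\dots,L^{(n)}):U_n\to V_n^{n+1}$ is onto with probability tending to $1$.
\item[3.] Outside a set of measure $4^{-n}$, the empirical distribution of $\Q_n$ along $M_n$ steps of $R$ is within $1/n$ in $\ell^1$ of the true one. The same holds for $\Q_n\times\Q_n$ and $R\times R$.
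\item[4.] $nM_n\nu(E_{n+1})<4^{-n}$.
\end{itemize}
For (1) and (2), take a tall Rokhlin tower for the map induced on $E_n$. Paint it with independent uniform labels, independently of the $\Q_{n-1}$-names of the blocks in each column, and paint the small remainder uniformly and independently of those names. For independent labels, surjectivity fails with probability at most $2^{-n}$. Condition (3) holds for large $M_n$ by weak mixing, and (4) for a sufficiently late base.

Call a point or a pair \emph{$n$-regular} if it has the equidistribution in (3) and avoids $E_{n+1}$ during those $M_n$ steps. This fails with probability at most $3\cdot4^{-n}$.

\step{2} Let $\tau$ be a tree, that is, a set of words closed under taking prefixes. If $s_n\in\tau$, let $p_n$ be the coordinate projection of $V_n$ onto $\bigoplus_{s_j\prec s_n}U_j$. Otherwise let $p_n:=0$. Define affine bijections of $V$ by
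\[a_n(y)v:=v+p_nL_n(y)v_n+c_n(y),\qquad A_n(y):=a_1(y)\cdots a_{n-1}(y).\]
Each $a_n(y)$ is an involution and changes only the coordinates in $V_n$. On $X:=Y\times V$ put
\[S_\tau(y,v):=(Ry,\,A_n(Ry)A_n(y)^{-1}v)\quad\hbox{for any $n$ with}\ Ry\notin E_n.\]
This does not depend on $n$, and it defines a transformation $S=S_\tau$. On $\{Ry\notin E_n\}$ it depends on only finitely much of $\tau$, so $\tau\mapsto S_\tau$ is continuous.

The \emph{$n$-state} $v^{[n]}:=A_n(y)^{-1}v$ stays constant while $y$ runs through an $n$-block. For two points $(y,v)$ and $(y,v')$ over the same $y$, the difference $w:=v+v'$ and the differences $w^{[n]}$ of their states satisfy
\begin{equation}\label{eq:w}
w^{[1]}=w,\qquad w^{[n+1]}=w^{[n]}+p_nL_n(y)w_n.
\end{equation}
As long as $R^iy$ remains in the $(n+1)$-block of $y$, the difference of the $n$-states at time $i$ is
\begin{equation}\label{eq:wi}
w^{[n]}+p_n\big(L_n(y)+L_n(R^iy)\big)w_n.
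\end{equation}

\step{3} A \emph{test function} is $f(y,v)=1_Q(y)\chi(v)$, where $\chi$ is a character of $V$ and $Q$ is a cell of some $\Q_k$. There are countably many, and they span a dense subspace. Fix test functions $f$ and $f'=1_{Q'}\chi'$. Choose $k\ge1$ so that $Q$, $Q'$ are $\Q_{k-1}$-measurable and $\chi$, $\chi'$ depend only on the coordinates in $V_k$. We study
\begin{equation}\label{eq:pair}
\frac1N\sum_{i<N}f(S^ix)f'(S^ix'),\qquad x=(y,v),\quad x'=(y',v').
\end{equation}
For $n\ge k$ and $b\in V$, put $f_b(y):=f(y,A_{n+1}(y)b)$. This function is $\Q_n$-measurable. Its integral is $\int f$, because $c_n$ makes the $V_n$-part of $A_{n+1}(y)b$ uniform given $\Q_{n-1}$.

Up to $O(M_n/N)$, the average~\eqref{eq:pair} is a mean of averages over windows $[i,i+M_n)$. If $(R^iy,R^iy')$ is $n$-regular, then the two $(n+1)$-states $b$ and $b'$ are constant on this window. The window average is then within $1/n$ of $\int f_b\int f'_{b'}=\int f\int f'$.

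The $n$-regular pairs form a finite union of rectangles. So, by the theorem of del Junco and Keane, \eqref{eq:pair} tends to $\int f\int f'$ whenever $y$ and $y'$ lie in a fixed conull set and on different orbits. In particular, $S$ is weakly mixing.

\step{4} Suppose that $\tau$ has an infinite branch. We define $w=w(y)\in V$ recursively, with $w_0=0$ and with $w_n=0$ unless $s_n$ is on the branch. Assign values $\epsilon_n\in U_0$ alternately equal to $0$ and $1$ along the branch.

Let $s_n$ be on the branch, with $n\ge1$. By~\eqref{eq:w}, the $V_n$-part $\beta$ of $w^{[n]}$ is already determined, and $p_n\beta=\beta$. If the map in (2) is onto, choose $w_n$ so that
\[L^{(0)}w_n=0,\qquad L^{(j)}w_n=\beta+\epsilon_n\quad(1\le j\le n).\]
Otherwise put $w_n:=0$.

Let $W(y,v):=(y,v+w(y))$ and $f(y,v):=(-1)^{v_0}$. By (2), (4) and~\eqref{eq:wi}, with probability tending to $1$, the $n$-states of $S^ix$ and $S^iWx$ differ in $V_n$ by exactly $\epsilon_n$ for all $h_n<i<nh_n$. The linear part of $A_n$ fixes $U_0$ pointwise, so $f(S^ix)f(S^iWx)=(-1)^{\epsilon_n}$ for those $i$. Hence $\int f\otimes f\,d\lambda_W^{(N)}$ has both $1$ and $-1$ as limit points, and $S$ is bad.

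\step{5} From now on, suppose that $\tau$ has no infinite branch. We show that~\eqref{eq:pair} converges when $y'=y$, for a.e.\ $y$ and all $v$, $v'$.

Given $N$, define $n$ by $nM_n\le N<(n+1)M_{n+1}$. For a.e.\ $y$ and all large $N$, the orbit of $y$ avoids $E_{n+2}$ up to time $N$, and $R^iy$ is $n$-regular for all but $2^{-n}N$ of the times $i<N$. These facts follow from (4), the maximal ergodic inequality and the Borel--Cantelli lemma.

Splitting into windows as in Step 3, we find that~\eqref{eq:pair} is within $o(1)$ of a mean of integrals $\int f_bf'_{b'}\,d\nu$. By~\eqref{eq:wi}, in each of these the $V_{n+1}$-part $\beta$ of $b+b'$ is that of
\begin{equation}\label{eq:beta}
w^{[n+1]}+p_{n+1}Lw_{n+1}\quad\hbox{for some}\ L\in\operatorname{Hom}(U_{n+1},V_{n+1}).
\end{equation}
It suffices to show that these integrals all take one fixed value once $n$ is large.

If $\chi\ne\chi'$, they vanish on integrating over $c_n$. If $\chi=\chi'$, write $\bar a_l$ for the linear part of $a_l$. The integral is then that of $1_{Q\cap Q'}\,\chi(\bar a_1\cdots\bar a_n\beta)$. By (1), it is determined by the law of the $V_k$-part of $\bar a_k\cdots\bar a_n\beta$, where $L_k,\dots,L_n$ are independent and uniform.

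Call $l$ \emph{active} if $l\ge k$ and $s_l\in\tau$. Put
\[D(\beta):=\{j:\ s_j\prec s_l\ \hbox{for some active $l$ with}\ \beta_l\ne0\}.\]
The coordinates of $\bar a_k\cdots\bar a_n\beta$ in $D(\beta)$ are independent and uniform, and the others equal those of $\beta$. To see this, apply the maps $\bar a_l$ in decreasing order of $l$. If $l\in D(\beta)$, then the coordinates at $s_l$ and its prefixes are already jointly uniform, and $\bar a_l$ preserves the law. If $l\notin D(\beta)$, then the $l$th coordinate is still $\beta_l$. In that case $\bar a_l$ adds an independent uniform vector at the proper prefixes of $s_l$ if $l$ is active and $\beta_l\ne0$, and otherwise does nothing.

\step{6} Fix $j<k$, and let $I$ be the set of active $l$ with $s_j\prec s_l$ and $w_l\ne0$.

Suppose that $I$ is finite. By~\eqref{eq:w} and~\eqref{eq:beta}, for large $n$ the coordinates of $\beta$ at $s_j$ and at its active extensions depend on neither $n$ nor $L$. So $\beta_j$ is eventually constant, and so is the truth of $j\in D(\beta)$.

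Suppose that $I$ is infinite. Since $\tau$ has no infinite branch, there are $l,l'\in I$ with $s_l$ and $s_{l'}$ incomparable. For $n\ge l,l'$, let $r\le n$ be the largest member of $I$ such that $s_r$ equals or extends $s_l$, and define $r'$ likewise. By~\eqref{eq:w} and maximality, the coordinates of $w^{[n+1]}$ at $r$ and $r'$ are $w_r\ne0$ and $w_{r'}\ne0$. At most one of $s_r$ and $s_{r'}$ is a prefix of $s_{n+1}$, so at least one of these coordinates is unchanged in~\eqref{eq:beta}. Hence $j\in D(\beta)$ for all large $n$ and all $L$.

The law in Step 5 is therefore eventually constant, and~\eqref{eq:pair} converges when $y'=y$.

\step{7} If $y'=R^ry$, then $x'=S^rx''$ with $x''$ over $y$. Approximate each of the countably many functions $f'\circ S^r$ in $L^2$ by linear combinations of test functions, and use Birkhoff's theorem for the errors. Together with Step 3, this shows that~\eqref{eq:pair} converges for all $x$ and $x'$ in one conull set. So $S$ is good, by Proposition~\ref{prop:good}.

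Finally, the trees with an infinite branch form a complete analytic set, which is not Borel~\cite[Section 27.A]{Kec}. The bad weakly mixing transformations form an analytic set, since divergence in~\eqref{eq:dict} is a Borel condition on $(S,W,f,g)$. The remaining assertions follow.
\end{proof}

We leave three questions open. We do not know whether every ergodic transformation is either good or bad, whether every rigid weakly mixing transformation is bad, or whether Theorem~\ref{thm:B} extends to distal systems with more than two steps.

\end{document}
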